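\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{IntroTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Ai}{\mathbb{A}_\infty}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sd}{\mathrm{Sd}}
\DeclareMathOperator{\Corr}{Corr}
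\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Higher Segal objects and unital lax $\Ai$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gal and Gal attached to a reduced simplicial object a non-unital lax $\Ai$-algebra in correspondences, and showed that it is $(d-1)$-lax exactly when the object is $d$-Segal. We turn this criterion into a classification that includes units. For every $d\geq2$ and every $\infty$-category with finite limits, the $d$-Segal objects, reduced or not, form an $\infty$-category equivalent to that of \emph{tight} unital $(d-1)$-lax $\Ai$-algebras in correspondences. The unit data are indexed by the Catalan simplicial set, and tightness asks that finitely many specified correspondences be morphisms. For $d=2$ tightness is automatic. For every $d\geq3$ we prove that it is not, and that no choice of further cells and invertibility conditions can replace it.
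\end{abstract}

\tableofcontents

\section{Introduction}

The $d$-Segal conditions of Dyckerhoff and Kapranov \cite{DK} express the associativity of the multiplication
\[
S_1\times S_1\longleftarrow S_2\longrightarrow S_1
\]
carried by a simplicial object $S$. Gal and Gal \cite{GG} made this precise for all $d$. Assuming that $S_0$ is final, they extend the multiplication to a system of higher associators in correspondences. They prove that this system is a non-unital $(d-1)$-lax $\Ai$-algebra if and only if $S$ is $d$-Segal.

That theorem tests a given simplicial object. It does not say which algebras arise, and its algebras do not see the degeneracies of $S$. For $d=2$ both points were settled by Stern \cite{Stern}, who identified $2$-Segal objects with unital algebras in correspondences. The purpose of this article is to settle them for every $d$.

Let $\Sp$ be an $\infty$-category with finite limits and $\Corr(\Sp)$ its higher category of correspondences. We prove the following.

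\begin{IntroTheorem}
For every $d\geq2$ the Hall algebra construction is an equivalence of $\infty$-categories
\[
\{d\text{-Segal objects in }\Sp\}\ \simeq\
\{\text{tight unital }(d-1)\text{-lax }\Ai\text{-algebras in }\Corr(\Sp)\}.
\]
\end{IntroTheorem}

This is Theorem~\ref{thm:main}. There is no hypothesis on $S_0$, and the lower and upper $d$-Segal objects are classified as well.

In \S\ref{sec:algebras} we define a unital lax algebra as a map out of the Catalan simplicial set of Buckley, Garner, Lack and Street \cite{BGLS}. Its simplices are certain ordered graphs. The discrete graphs index the associators, and the others index the unit and its coherences. For example, the unit of the Hall algebra of $S$ is $\ast\leftarrow S_0\to S_1$, and its left unitor is
\[
S_0\times_{S_1}S_2\longleftarrow S_1\xrightarrow{\ =\ }S_1 .
\]
The unitor need not be invertible when $d>2$, but one of its legs is. Tightness, defined in \S\ref{sec:corr}, is the corresponding requirement on the unitors and their coherences. For a $(d-1)$-lax algebra it concerns only the finitely many graphs of dimension $3,\dots,d$.

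The proof has two parts. In \S\ref{sec:hall} we show that sending a graph to its set of components is an $\infty$-categorical localization. This recovers a coherent simplicial object from a tight algebra. In \S\ref{sec:segal} we show that all unit cells of a given dimension are invertible as soon as the associator of that dimension is.

One would like to omit the word ``tight'', if necessary by choosing a better notion of unit. Our second result determines when this is possible.

\begin{IntroTheorem}
For $d=2$ tightness is automatic. For every $d\geq3$ there is a unital $(d-1)$-lax algebra that is tight in all dimensions below $d$ and whose associators come from no simplicial object. Moreover, for $d\geq3$ no structure given by additional cells and invertibility conditions singles out the Hall algebras of $d$-Segal objects.
\end{IntroTheorem}

The precise statements are Corollary~\ref{cor:two} and Theorem~\ref{thm:sharp}.

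\begin{Remark}
Two obstacles to adding units are pointed out in \cite[\S2.2]{GG}: the amount of data in each dimension might be infinite, and the two unitors of a skew monoidal category point in opposite directions. In our construction the data are finite in each dimension. The two unitors are given by the degeneracies $s_0$ and $s_1$, read as correspondences in opposite directions.
\end{Remark}

For $d=2$, algebras in correspondences were constructed in \cite{DK} and \cite{Penney}, and Stern's equivalence was extended to more general morphisms in \cite{God}. For general $d$ the closest works besides \cite{GG} are \cite{Dyc} and \cite{GHS}. Dyckerhoff \cite{Dyc} describes higher correspondences by barycentric subdivision and characterizes the Segal conditions in terms of lax monads. G\"odicke, Ho and Stern \cite{GHS} prove that this description defines an $(\infty,\infty)$-category, and they compute the functors into it. We use their theorem. The classification of \emph{non-unital} lax monads by semi-simplicial objects follows from it at once (Remark~\ref{rem:nonunital}), and we claim no credit for that. To our knowledge the unital classification for $d>2$ and the second theorem are new.

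Skew monoidal structures in the bicategory of spans of sets are studied in \cite{And}. The retract argument in \S\ref{sec:segal} adapts the proof that $2$-Segal spaces are unital \cite{FGKPW}, which Walde \cite{Wal} extended to strongly bicartesian cubes. The localization in \S\ref{sec:hall} is in the spirit of Walde's localization of a category of trees \cite{WalOp}.

\subsection{Notations and technical remarks}

We identify a nonempty finite ordered set with the isomorphic object $[n]$ of $\Delta$. The category of simplices of a simplicial set $K$ is $\Delta_{/K}$, and $\Sd_n$ is the poset of nonempty subsets of $[n]$. For $n\geq1$ the \emph{lower} and \emph{upper parity classes} of $[n]$ are $\{n,n-2,\dots\}$ and $\{n-1,n-3,\dots\}$. ``Contractible'' means weakly contractible. We use Quillen's Theorem A and Kan extensions as in \cite[Chapter 4]{HTT}.

A cube is \emph{cartesian} if it is a limit diagram. A map $f:X\to Y$ of cubes is cartesian if it is so as a cube of one dimension more. Equivalently, the square formed by the initial vertices and the limits of the remaining vertices is a pullback. This gives the following standard rules.
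\begin{itemize}
\item[(C1)] If $Y$ is cartesian, then $f$ is cartesian if and only if $X$ is.
\item[(C2)] If $g$ is cartesian, then $gf$ is cartesian if and only if $f$ is. A retract of a cartesian cube is cartesian.
\item[(C3)] If all non-initial components of $f$ are equivalences, then $f$ is cartesian if and only if its initial component is an equivalence.
\end{itemize}

\section{Unital \texorpdfstring{$\Ai$}{A infinity}-algebras and Catalan graphs}
\label{sec:algebras}

\subsection{The Catalan simplicial set}

\begin{Definition}
A \emph{Catalan graph} of dimension $n$ is a reflexive symmetric relation $\sim$ on $[n]$, called adjacency, such that $a\leq b\leq c\leq e$ and $a\sim e$ imply $b\sim c$. Under pullback along monotone maps these form the \emph{Catalan simplicial set} $\CC$ of \cite{BGLS}. We put $\TT=\Delta_{/\CC}$.
\end{Definition}

Thus a morphism of $\TT$ is a monotone map that preserves and reflects adjacency. We write $\sigma\setminus I$ for the graph obtained by deleting a set $I$ of vertices. The connected components of a graph are intervals, and two consecutive vertices lie in the same component exactly when they are adjacent. A graph is a \emph{clique} if all its vertices are adjacent, or equivalently if the first is adjacent to the last. It is \emph{discrete} if no two distinct vertices are adjacent.

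\begin{Definition}
A vertex $v$ is \emph{isolated} if it is adjacent to no other vertex. It is a \emph{cut vertex} if $0<v<n$ and $v-1\sim v\sim v+1$ but $v-1\not\sim v+1$. Otherwise it is \emph{redundant}.
\end{Definition}

A vertex is redundant exactly when deleting it induces a bijection on components. The type of $v$ depends only on the graph induced on $v-1,v,v+1$. It is therefore unchanged when other vertices of the same parity are deleted.

\subsection{Definition of a unital lax \texorpdfstring{$\Ai$}{A infinity}-algebra}

The Street nerve of an $(\infty,\infty)$-category $\mathcal D$ is the simplicial space $N_n\mathcal D=\Map(\mathcal O_n,\mathcal D)$, where $\mathcal O_n$ is the $n$-th oriental \cite{Street}. An $n$-simplex has a top $n$-cell, which goes between the composites of its faces of the two parities.

\begin{Definition}
A \emph{unital lax monad} in $\mathcal D$ is a map $\CC\to N\mathcal D$. It is \emph{$k$-lax} if the top cells of all simplices of dimension $>k+1$ are invertible. A \emph{unital $k$-lax $\Ai$-algebra} in a monoidal $(\infty,\infty)$-category is a $k$-lax monad on the base object of its delooping.
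\end{Definition}

An $(n+1)$-simplex gives an $n$-cell of the monoidal category, so the index $k$ agrees with that of \cite{GG}. The discrete graphs form a copy of the final semi-simplicial set. Restricting to them gives the underlying \emph{non-unital} monad or algebra.

\begin{Example}
We list the nondegenerate graphs of dimensions $1,2,3$, joining adjacent vertices by a dash. We take the faces of lower parity as the source of a cell.
\[
\begin{array}{ll@{\qquad}ll}
0\ \ 1 & \text{an object }A & 0\ \ 1\ \ 2\ \ 3 & (AA)A\Rightarrow A(AA)\\
0\ \ 1\ \ 2 & AA\to A & 0{-}1{-}2\ \ 3 & IA\Rightarrow A\\
0{-}1{-}2 & I\to A & 0\ \ 1{-}2{-}3 & A\Rightarrow AI\\
&& 0{-}1{-}2{-}3 & I\Rightarrow I
\end{array}
\]
For the monoidal $2$-category of categories, maps out of $\CC$ are exactly skew monoidal categories. They are monoidal categories when the $2$-cells are invertible \cite[Proposition 4.3]{BGLS}.
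\end{Example}

\section{Correspondences}
\label{sec:corr}

\subsection{Simplices of correspondences}

Let $F:\Sd_n^{\op}\to\Sp$ with $n\geq1$, and let $P$ be a parity class. The \emph{$P$-cube} of $F$ is $I\mapsto F([n]\setminus I)$ for $I\subseteq P$. The associated \emph{leg} is the map
\[
F([n])\longrightarrow\lim_{\emptyset\neq I\subseteq P}F([n]\setminus I).
\]
It is an equivalence exactly when the $P$-cube is cartesian. We speak of the lower and upper cube and leg.

\begin{Fact}[{\cite[\S\S1.4--1.5]{GHS}}]
\label{fact:nerve}
The $(\infty,\infty)$-category $\Corr(\Sp)$ of iterated correspondences satisfies
\[
N_n\Corr(\Sp)\simeq\Fun(\Sd_n^{\op},\Sp)^{\simeq}
\]
naturally in $[n]\in\Delta$, where monotone maps act on subsets by direct image. The top cell of a simplex is invertible if and only if both its parity cubes are cartesian.
\end{Fact}

The underlying $(\infty,d)$-category of $\Corr(\Sp)$ is that of Haugseng \cite{Hau}, which is used in \cite{GG}. The endomorphisms of the final object form $\Corr(\Sp)$ again, with the monoidal structure given by products. So algebras in $\Corr(\Sp)$ are monads on the final object.

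\begin{Definition}
For a simplicial set $K$, a \emph{$K$-diagram} is a functor $F:(\Delta_{/K})^{\op}\to\Sp$ that inverts the morphisms lying over surjections in $\Delta$.
\end{Definition}

\begin{Lemma}
\label{lem:diagrams}
The space of maps $K\to N\Corr(\Sp)$ is the space of $K$-diagrams.
\end{Lemma}

\begin{proof}
The image functor $\Delta_{/[n]}\to\Sd_n$ is natural in $[n]$. It has a fully faithful right adjoint, and the units of the adjunction are surjections. Hence functors on $\Sd_n^{\op}$ are the same as $\Delta^n$-diagrams. Now take the limit over the simplices of $K$, using that the $\infty$-category $\Delta_{/K}$ is the colimit of its slices $\Delta_{/[n]}$.
\end{proof}

We identify unital lax monads in $\Corr(\Sp)$ with $\CC$-diagrams. As in \cite{Stern}, their morphisms are the natural transformations of diagrams in $\Sp$.

\begin{Remark}
\label{rem:nonunital}
We have $\Sd_n=(\Delta_{\mathrm{inj}})_{/[n]}$. So the same argument identifies non-unital lax monads in $\Corr(\Sp)$ with semi-simplicial objects of $\Sp$.
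\end{Remark}

\subsection{Tight algebras}

\begin{Definition}
A $\CC$-diagram is \emph{tight in dimension $n$} if, for every $\sigma\in\CC_n$ and every redundant vertex $v$ of $\sigma$, the leg of $\sigma$ belonging to the parity class of $v$ is an equivalence. It is \emph{tight} if it is tight in all dimensions $n\geq3$.
\end{Definition}

There is no condition on the associators, since discrete graphs have no redundant vertices. There is none on the unit itself, which has dimension $2$. A $(d-1)$-lax monad is automatically tight in dimensions $>d$.

\begin{Example}
In dimension $3$ the conditions say that the upper leg of the left unitor, the lower leg of the right unitor, and both legs of the cell $0{-}1{-}2{-}3$ are equivalences.
\end{Example}

\section{Construction of unital Hall algebra data}
\label{sec:hall}

In this section we attach a tight monad to a simplicial object, and show that every tight monad arises in this way. No Segal condition is needed.

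\subsection{The component functor}

Let $\widehat\Delta$ be obtained from $\Delta$ by adjoining an object $\star$ with one arrow $\star\to[m]$ for each element of $[m]$. The only arrow into $\star$ is its identity. The arrow $\star\to[0]$ is initial among arrows from $\star$ to $\Delta$. Hence a functor $\widehat\Delta^{\op}\to\Sp$ is a pair $(S,B)$ consisting of a simplicial object $S$ and a map $S_0\to B$.

\begin{Construction}
Define $\pi:\TT\to\widehat\Delta$ by sending a clique to $\star$ and any other graph to its ordered set of components. Morphisms go to the induced maps on components. This makes sense because only cliques map to cliques. We put
\[
H(S,B)=(S,B)\circ\pi^{\op},\qquad H(S)=H(S,\ast),
\]
and call $H(S)$ the \emph{unital Hall algebra} of $S$.
\end{Construction}

Let $W$ be the class of morphisms inverted by $\pi$. So $\rho\to\sigma$ lies in $W$ when it is bijective on components and either both graphs or neither are cliques. Surjections lie in $W$, so $H(S,B)$ is a $\CC$-diagram. It is a monad on $B$. Its value on the discrete graph of dimension $n\geq1$ is $S_n$, and its value on the unit $0{-}1{-}2$ is $S_0$.

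\begin{Theorem}
\label{thm:tight}
The functor $H$ is an equivalence from the $\infty$-category of pairs $(S,B)$ to the $\infty$-category of tight unital lax monads in $\Corr(\Sp)$.
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:tight}}

The theorem is the combination of Propositions~\ref{prop:loc} and~\ref{prop:tightW}.

\begin{Proposition}
\label{prop:loc}
Restriction along $\pi$ identifies $\Fun(\widehat\Delta^{\op},\Sp)$ with the full subcategory of functors $\TT^{\op}\to\Sp$ that invert $W$.
\end{Proposition}

\begin{proof}
For $x\in\widehat\Delta$ let $\TT_x$ be the fibre of $\pi$ and $\TT_{/x}$ the comma category. We claim that $\TT_x$ is contractible and that $\TT_x\to\TT_{/x}$ is cofinal.

For $x=\star$ both categories are the category of cliques, which is $\Delta$.

Let $\KK\subset\TT$ be the full subcategory of connected graphs, and $\KK'\subset\KK$ that of connected non-cliques. Then $\TT_{[0]}=\KK'$, and $\TT_{[m]}=\KK^{m+1}$ for $m\geq1$. Given $(\sigma,\pi\sigma\to[m])$, let $\sigma_i$ be the possibly empty part of $\sigma$ lying over $i$. The category of arrows from this object to $\TT_{[m]}$ is $\KK'_{\sigma/}$ if $m=0$, and $\prod_i\KK_{\sigma_i/}$ otherwise. All these categories are contractible by Proposition~\ref{prop:connect}. This proves the claim.

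Suppose that $F$ inverts $W$. By the claim its right Kan extension exists, with
\[
(\pi_*F)(x)=\lim_{(\TT_{/x})^{\op}}F\simeq\lim_{\TT_x^{\op}}F\simeq F(\sigma)
\qquad\text{for any }\sigma\in\TT_x .
\]
The last step uses that $F$ inverts all morphisms of the contractible category $\TT_x$. So the counit $\pi^*\pi_*F\to F$ is an equivalence. The same formula shows that the unit $X\to\pi_*\pi^*X$ is an equivalence for every $X$.
\end{proof}

\begin{Lemma}
\label{lem:direction}
Let $\sigma\in\CC_n$ with $n\geq3$, and let $P$ be a parity class containing a redundant vertex. Then there is $u\in P$ such that all edges in direction $u$ of the cube $(\sigma\setminus I)_{I\subseteq P}$ lie in $W$.
\end{Lemma}

\begin{proof}
If $\sigma\setminus P$ is not a clique, then no $\sigma\setminus I$ is one, and any redundant $u\in P$ will do. Otherwise let $u$ be the element of $P\cap\{1,2\}$. Then $u-1\sim u+1$, so $u$ is redundant. Deleting $u$ from $\sigma\setminus I$ changes neither the first nor the last vertex, so it does not affect whether the graph is a clique.
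\end{proof}

\begin{Proposition}
\label{prop:tightW}
A $\CC$-diagram $F$ is tight if and only if it inverts $W$.
\end{Proposition}

\begin{proof}
If $F$ inverts $W$, it is tight by Lemma~\ref{lem:direction} and (C3).

Suppose that $F$ is tight. We show that it inverts every $\rho\to\sigma$ in $W$, by induction on $n=\dim\sigma$. Since $F$ inverts surjections, we may assume that $\rho$ is a proper subgraph of $\sigma$.

There is a redundant vertex $v\notin\rho$. Indeed, if the first or last vertex of some component of $\sigma$ is missing from $\rho$, take that vertex. If not, any $v\notin\rho$ lies between two adjacent vertices of $\rho$. Both inclusions $\rho\subseteq\sigma\setminus v\subset\sigma$ then lie in $W$. By induction it remains to treat $\sigma\setminus v\to\sigma$.

If $n\leq2$, then $\sigma$ is a clique, or it has two components and $v$ lies in the one with two vertices. In both cases $\sigma\setminus v\to\sigma$ is a section of a surjection in $\TT$, so $F$ inverts it.

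Let $n\geq3$. Let $P$ be the parity class of $v$, and take $u\in P$ as in Lemma~\ref{lem:direction}. By induction, all non-initial edges of the $P$-cube in direction $u$ are equivalences. The cube is cartesian by tightness, so (C3) shows that $F$ inverts $\sigma\setminus u\to\sigma$. If $u=v$ we are done. Otherwise consider the square of inclusions formed by $\sigma$, $\sigma\setminus u$, $\sigma\setminus v$ and $\sigma\setminus\{u,v\}$. Three of its arrows lie in $W$, hence so does the fourth. By induction $F$ inverts the two arrows out of $\sigma\setminus\{u,v\}$. It therefore inverts $\sigma\setminus v\to\sigma$.
\end{proof}

\section{Unital \texorpdfstring{$\Ai$}{A infinity}-algebras and higher Segal conditions}
\label{sec:segal}

\subsection{Higher Segal conditions}

A simplicial object $S$ is \emph{lower} (\emph{upper}) \emph{$d$-Segal} if, for all $n>d$, the object $S_n$ is the limit of $S$ over the lower (upper) triangulation of the $d$-dimensional cyclic polytope on $n+1$ vertices \cite{DK,Pog}. It is \emph{$d$-Segal} if it is both.

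The parity cubes of $S$ in degree $n$ are those of the functor $J\mapsto S_J$ on $\Sd_n^{\op}$. The following reformulation is essentially that of \cite[\S5.3]{GG}. We prove the form we need in Appendix~\ref{app:parity}.

\begin{Proposition}
\label{prop:parity}
Let $d\geq2$. Then $S$ is lower (upper) $d$-Segal if and only if its lower (upper) cube is cartesian in every degree $n>d$.
\end{Proposition}

\subsection{Main theorem}

\begin{Theorem}
\label{thm:main}
Let $\Sp$ have finite limits and let $d\geq2$.
\begin{enumerate}
\item The functor $S\mapsto H(S)$ is an equivalence from the $\infty$-category of $d$-Segal objects in $\Sp$ to that of tight unital $(d-1)$-lax $\Ai$-algebras in $\Corr(\Sp)$.
\item More generally, $H$ identifies pairs $(S,B)$ in which $S$ is $d$-Segal with tight unital $(d-1)$-lax monads.
\item It identifies pairs in which $S$ is lower (upper) $d$-Segal with tight unital lax monads whose lower (upper) legs are equivalences in all dimensions $>d$.
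\end{enumerate}
\end{Theorem}

Tightness is automatic in dimensions $>d$, so we obtain:

\begin{Corollary}
\label{cor:two}
Every unital $1$-lax $\Ai$-algebra in $\Corr(\Sp)$ is tight. These algebras are equivalent to $2$-Segal objects in $\Sp$.
\end{Corollary}

\begin{Remark}
Corollary~\ref{cor:two} is the classification of \cite{Stern}, in our presentation of algebras. Suppose now that $S_0$ is final and consider only discrete graphs. By \cite[\S5.3]{GG}, the $n$-dimensional associator cube of $S$ is invertible exactly when both parity cubes in degree $n+1$ are cartesian. So on these graphs the invertibility conditions of Theorem~\ref{thm:main} are those of Gal and Gal. We do not compare the simplicial, cubical and operadic definitions in a general monoidal category.
\end{Remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{Proposition}
\label{prop:units}
Let $n\geq3$ and let $P$ be a parity class of $[n]$. If the $P$-cube of $S$ in degree $n$ is cartesian, then the $P$-cube of $H(S,B)$ at every $\sigma\in\CC_n$ is cartesian.
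\end{Proposition}

\begin{proof}
If $P$ contains a redundant vertex, this is tightness. So suppose that every vertex in $P$ is isolated or a cut vertex. Then $\sigma\setminus P$ is discrete with at least two vertices, and no $\sigma\setminus I$ is a clique.

For $R\subseteq P\setminus\{0,n\}$ and $I\subseteq P$, let $Y^R_I$ be the quotient of $[n]\setminus I$ that identifies $v-1$, $v$ and $v+1$ for each $v\in R\setminus I$. This defines a cube $Y^R$ in $\Delta$. When $R$ is the set of cut vertices in $P$, we have $\pi(\sigma\setminus I)=Y^R_I$. We prove that $S(Y^R)$ is cartesian by induction on $|R|$. The case $R=\emptyset$ is the hypothesis.

Let $v=\max R$ and $R'=R\setminus v$. Define three cubes indexed by $I\subseteq P\setminus v$:
\[
A_I=Y^R_{I\cup v}=Y^{R'}_{I\cup v},\qquad Z_I=Y^{R'}_I,\qquad Y_I=Y^R_I .
\]
Then $Y^{R'}$ is the inclusion $\delta:A\to Z$ that misses $v$. The cube $Y^R$ is the map $\mu:A\to Y$ that identifies $v-1$ with $v+1$. By induction $S(\delta)$ is cartesian. Let $s:Z\to A$ be the retraction of $\delta$ that sends $v$ to $v-1$. Since $S(\delta)S(s)$ is the identity, $S(s)$ is cartesian by (C2).

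Because $v$ is maximal in $R$, the vertex $v+1$ is identified with no other vertex in $A_I$ or $Z_I$. The following monotone maps are therefore well defined and natural in $I$:
\[
i:A\to Z,\quad v+1\mapsto v;\qquad
r:Z\to A,\quad v\mapsto v+1;\qquad
j:Y\to A,\quad [v]\mapsto[v-1].
\]
Each fixes all other elements. They satisfy
\[
ri=1,\qquad \mu j=1,\qquad si=j\mu,\qquad \mu r=\mu s .
\]
Thus $(i,j)$ and $(r,\mu)$ exhibit $\mu$ as a retract of $s$. By (C2), $S(\mu)$ is cartesian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq3$, the parity cubes of $H(S,B)$ at the discrete graph of dimension $n$ are those of $S$. By Propositions~\ref{prop:parity} and~\ref{prop:units}, $S$ is therefore lower (upper) $d$-Segal if and only if all lower (upper) legs of $H(S,B)$ in dimensions $>d$ are equivalences. With Theorem~\ref{thm:tight} this gives (3). Imposing both conditions gives (2), by Fact~\ref{fact:nerve}. Taking $B$ final gives (1).
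\end{proof}

\section{Tightness cannot be removed}
\label{sec:sharp}

Tightness refers to the legs of a correspondence, and so uses more than the higher category $\Corr(\Sp)$. We show that this is unavoidable for $d\geq3$.

\begin{Definition}
A \emph{theory} is a simplicial set $K$ with a set of simplices of positive dimension, called thin, and with simplices $a_n\in K_n$ satisfying $d_ia_n=a_{n-1}$ for all $n\geq1$ and all $i$. A \emph{model} is a $K$-diagram $F$ whose thin simplices have invertible top cells. Its underlying non-unital monad is the semi-simplicial object $n\mapsto F(a_n)$.
\end{Definition}

Simplicial sets with thin simplices present all $(\infty,\infty)$-categories \cite{Lou}. So a theory may add arbitrary cells, equations and invertibility conditions to a non-unital monad. An example is $\CC$ with its simplices of dimension $>d$ declared thin.

Let $\VV$ be the stable $\infty$-category of perfect complexes over $\QQ$. Let $\Fam(\VV)$ be the $\infty$-category of finite families $(E_a)_{a\in A}$ in $\VV$. A morphism is a map $f$ of index sets together with maps $E_a\to E'_{f(a)}$. Finite limits exist, and they are computed first on index sets and then in $\VV$.

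\begin{Theorem}
\label{thm:sharp}
Let $d\geq3$ and $\Sp=\Fam(\VV)$. There are a $d$-Segal object $S$ and a non-unital algebra $Y$ in $\Corr(\Sp)$ with the following properties.
\begin{enumerate}
\item $Y$ does not underlie $H(S')$ for any simplicial object $S'$.
\item If the non-unital algebra underlying $H(S)$ extends to a model of a theory, then so does $Y$.
\item $Y$ underlies a unital $(d-1)$-lax algebra that is tight in all dimensions $3\leq n<d$.
\end{enumerate}
In particular, there is no theory such that the non-unital algebras extending to models are exactly those of $d$-Segal objects.
\end{Theorem}

\subsection{A fibrewise duality}

The construction below is a form of Verdier duality for cellular sheaves. Let $L$ be a simplicial set and $E$ an $L$-diagram in $\VV$. For $\tau\in L_n$ put
\begin{equation}
\label{eq:dual}
DE(\tau)=\colim_{(\Delta_{/[n]})^{\op}}\tau^*E\ \simeq\ \colim_{J\in\Sd_n^{\op}}E(\tau|_J),
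\qquad E^\dagger(\tau)=DE(\tau)^\vee .
\end{equation}
The two colimits agree because the opposite of the image functor is a right adjoint, hence cofinal. The first shows that $DE$ is covariant in $\tau$. So its linear dual $E^\dagger$ is a functor $(\Delta_{/L})^{\op}\to\VV$. If we set $E(\tau|_\emptyset)=0$, then $\Sigma DE(\tau)$ is the total cofibre of the cube $(E(\tau|_J))_{J\subseteq[n]}$.

\begin{Lemma}
\label{lem:dual}
$E^\dagger$ is an $L$-diagram. A parity cube of $E^\dagger$ at $\tau$ is cartesian if and only if the cube of $E$ at $\tau$ of the opposite parity is cartesian.
\end{Lemma}

\begin{proof}
For a surjection $[n']\to[n]$, the direct image $\Sd_{n'}\to\Sd_n$ is left adjoint to the inverse image. Its opposite is thus cofinal, so $DE$ inverts surjections.

Let $P$ be a parity class, and let $\Lambda\subset\Sd_n$ consist of the subsets not containing $P$. It is the union of the downward closed subposets of faces of $[n]\setminus v$ for $v\in P$. Hence
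\[
\colim_{\emptyset\neq I\subseteq P}DE(\tau\setminus I)\simeq\colim_{J\in\Lambda^{\op}}E(\tau|_J).
\]
Left Kan extension from $\Lambda^{\op}$ to $\Sd_n^{\op}$ is extension by zero. So the total cofibre of the $P$-cube of $DE$ is the colimit over $\Sd_n^{\op}$ of the diagram obtained from $E$ by setting the values on $\Lambda$ equal to zero. Taking cofibres first in the directions of $P$ identifies this with $\Sigma^{|P|-1}$ of the total cofibre of $(E(\tau|_J))_{P\subseteq J\subseteq[n]}$. That is the parity cube of $E$ opposite to $P$. In $\VV$ a cube is cartesian exactly when its total cofibre vanishes, and linear duality preserves this property.
\end{proof}

A functor $(\Delta_{/K})^{\op}\to\Fam(\VV)$ is a pair $(L,E)$, where $L\to K$ is a map of simplicial sets with finite fibres and $E:(\Delta_{/L})^{\op}\to\VV$. It is a $K$-diagram when the diagram of index sets is one and $E$ is an $L$-diagram. A parity cube at $\sigma$ is cartesian when the cube of index sets is cartesian and so are the cubes of $E$ at all simplices over $\sigma$.

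By Lemma~\ref{lem:dual}, the assignment $(L,E)\mapsto(L,E^\dagger)$ therefore sends models of any theory to models of the same theory. By the second formula in \eqref{eq:dual}, the underlying non-unital monad of $(L,E^\dagger)$ depends only on that of $(L,E)$. We call it the \emph{dual} of the latter.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Put $m=d-2\geq1$. For a nonempty finite set $A$ let $Z(A)=\QQ^A/\QQ$, the functions modulo constants. For $\tau:[n]\to[m]$ put
\[
E(\tau)=\begin{cases}Z(\tau^{-1}(0))&\text{if $\tau$ is surjective,}\\0&\text{otherwise.}\end{cases}
\]
With the evident pullback maps this is a functor on $(\Delta_{/[m]})^{\op}$. So $S=(\Delta^m,E)$ is a simplicial object of $\Fam(\VV)$.

We check that $S$ is $d$-Segal using Proposition~\ref{prop:parity}. The cubes of index sets are cartesian because $\Delta^m$ is the nerve of a category. Let $\tau:[n]\to[m]$ and let $P$ be a parity class. If $\tau$ is not surjective, the $P$-cube of $E$ is zero. Otherwise there are three cases.
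\begin{itemize}
\item Some fibre $\tau^{-1}(j)$ with $j\geq1$ has at least two elements. It contains a vertex $v\in P$ and a vertex outside $P$. The cube then consists of equivalences in direction $v$, so it is cartesian.
\item The fibre $\tau^{-1}(0)$ contains two elements $v,w$ of $P$. It then also contains a vertex outside $P$. Every square in the directions $v,w$ is either zero or the quotient of the cartesian square $(\QQ^{A\setminus I})_{I\subseteq\{v,w\}}$ by a constant square. So the cube is cartesian.
\item In the remaining case $\tau^{-1}(0)$ has at most three elements and the other fibres are singletons. Then $n\leq m+2=d$.
\end{itemize}
Hence $S$ is $d$-Segal. Let $Y$ be the dual of the non-unital algebra underlying $H(S)$. Its object in degree $0$ is final, and (2) holds by the previous subsection.

For (3), take the dual of the whole $\CC$-diagram $H(S)$. It is a unital $(d-1)$-lax algebra, by Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}. Let $\sigma$ be a non-discrete graph of dimension $n<d$. Every subgraph of $\sigma$ has at most $n\leq m+1$ components, and $E$ vanishes on simplices of dimension $\leq m$. So all the complexes that $H(S)$ attaches to $\sigma$ and its faces are zero, and the same holds for the dual. The index sets are unchanged. The tightness conditions at $\sigma$ thus hold for the dual because they hold for $H(S)$.

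It remains to prove (1). Let $\tau_p=(0,\dots,0,1,2,\dots,m)$ with $p+1$ zeros, and let $M_p$ be the complex that $Y$ attaches to $\tau_p$. The cube $(E(\tau_p|_J))_J$ vanishes unless $J$ contains the last $m$ vertices. Its total cofibre is therefore $\Sigma^m$ of the total cofibre of $(Z(A))_{A\subseteq[p]}$, where $Z(\emptyset)=0$. For $p=0,1,2$ the latter is
\[
0,\qquad\Sigma^2\QQ,\qquad\Sigma^2\operatorname{coker}(\QQ^2\hookrightarrow\QQ^3).
\]
So $M_0=0$, while $M_1$ and $M_2$ both have one-dimensional homology.

Suppose that a simplicial object $S'$ agrees with $Y$ in positive degrees, compatibly with face maps. A simplex of $\Delta^m$ of dimension $\geq2$ is determined by any two of its faces $d_i,d_j$ with $i\neq j$. The simplicial identities then force $s_0\tau_1=s_1\tau_1=\tau_2$ on index sets. We get maps
\[
s_0,s_1:M_1\to M_2,\qquad d_0,d_2:M_2\to M_1,
\]
with $d_0s_0\simeq d_2s_1\simeq1$. The composites $d_0s_1\simeq s_0d_0$ and $d_2s_0\simeq s_0d_1$ factor through $M_0=0$. Hence $M_1\oplus M_1$ is a retract of $M_2$, which is impossible for reasons of dimension. \qed

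\begin{appendices}

\section{Connected extensions of a Catalan graph}

We prove the contractibility statement used in Proposition~\ref{prop:loc}. Write $\dist$ for the distance in a graph. Morphisms do not increase distances. We also have
\begin{equation}
\label{eq:dist}
x\leq y\leq z\quad\Longrightarrow\quad\dist(y,z)\leq\dist(x,z).
\end{equation}
Indeed, if $y<z$, take the last vertex $\leq y$ on a path from $x$ to $z$. The next vertex on the path is adjacent to $y$.

A \emph{gap} of $\sigma$ is a pair of consecutive non-adjacent vertices. For a set $\Gamma$ of gaps, let $\EE(\sigma,\Gamma)\subseteq\TT_{\sigma/}$ be the full subcategory of maps $f:\sigma\to\tau$ that send the two vertices of each gap in $\Gamma$ into one component.

\begin{Lemma}
\label{lem:gaps}
$\EE(\sigma,\Gamma)$ is contractible.
\end{Lemma}

\begin{proof}
We use induction on $|\Gamma|$, for all $\sigma$ at once. If $\Gamma$ is empty there is an initial object. Otherwise choose a gap $b<a$ in $\Gamma$, and let $\Gamma'$ consist of the other gaps in $\Gamma$. For $c\leq b$ with $c\sim b$, and for $j\geq2$, let
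\[
\EE_j(\sigma,c)\subseteq\EE(\sigma,\Gamma')
\]
be the full subcategory where $\dist(fc,fa)\leq j$. The category $\EE(\sigma,\Gamma)$ is the increasing union of the $\EE_j(\sigma,b)$. So it suffices to show that every $\EE_j(\sigma,c)$ is contractible. We do this by a second induction on $j$, again for all $\sigma$ and all choices with $|\Gamma'|$ fixed.

\emph{Step 1: inserting a clique.} Consider the Catalan graphs $\sigma^+$ obtained from $\sigma$ by inserting new vertices $v_0<\dots<v_p$, with $p\geq0$, between $b$ and $a$. We require all new vertices to be adjacent to $c$, and also to $a$ if $j=2$. They are then adjacent to each other. Let $Q$ be the category of such graphs, with the morphisms that fix $\sigma$ and send new vertices to new vertices.

Such a graph is determined by the least and greatest neighbours $l_i,r_i\in\sigma$ of each $v_i$. The only conditions are that both sequences be weakly increasing, and that
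\[
l_i\in\{x\leq c: x\sim b\},\qquad r_i\in\{b\}\cup\{y\geq a:y\sim a\},
\]
with $r_i=b$ excluded if $j=2$. So $Q$ is the category of simplices of the nerve of a product of two nonempty chains. In particular it is contractible.

\emph{Step 2: comparison with $Q$.} Let $\mathcal Z$ be the category of triples $(\sigma^+,f,g)$ of the following kind. We have $\sigma^+\in Q$, the map $f:\sigma\to\tau$ lies in $\EE_j(\sigma,c)$, and $g:\sigma^+\to\tau$ is an extension of $f$ with $\dist(gv_i,fa)\leq j-1$ for all $i$. Morphisms are commutative squares. Postcomposition makes $\mathcal Z\to\EE_j(\sigma,c)$ a cocartesian fibration, and precomposition makes $\mathcal Z\to Q$ a cartesian fibration. By Theorem A it is enough to show that both have contractible fibres.

\emph{Step 3: the fibre over $f$.} This is $\Delta_{/V}$, where
\[
V=\{v\in\tau:\ fb\leq v\leq fa,\ \ v\sim fc,\ \ \dist(v,fa)\leq j-1\}.
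\]
It has a final object provided that $V\neq\emptyset$. Let $v$ be the greatest neighbour of $fc$. Since $c\sim b$ and $c\not\sim a$, we have $fb\leq v<fa$. The first step of a shortest path from $fc$ to $fa$ ends at a vertex $\leq v$. So \eqref{eq:dist} gives $v\in V$.

\emph{Step 4: the fibre over $\sigma^+$.} This consists of the $g\in\EE(\sigma^+,\Gamma')$ with $\dist(gv_i,ga)\leq j-1$ for all $i$. The bound on $\dist(gc,ga)$ follows from these, since $c\sim v_i$.

Suppose that $v_p\sim a$. Then the inequalities hold automatically: for $j=2$ all $v_i$ are adjacent to $a$, and for $j\geq3$ they are within distance $2$ of $a$. The fibre is $\EE(\sigma^+,\Gamma')$, which is contractible by the first induction.

Suppose that $v_p\not\sim a$. Then $j\geq3$, the pair $v_p<a$ is a gap, and $v_0\sim v_p$. By \eqref{eq:dist} the inequalities reduce to the one for $v_0$. The fibre is $\EE_{j-1}(\sigma^+,v_0)$, which is contractible by the second induction.
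\end{proof}

\begin{Proposition}
\label{prop:connect}
Let $\sigma$ be a Catalan graph or the empty graph. Then $\KK_{\sigma/}$ and $\KK'_{\sigma/}$ are contractible.
\end{Proposition}

\begin{proof}
First let $\tau$ be a nonempty graph and $\Gamma$ the set of all its gaps. The inclusion $\KK_{\tau/}\subseteq\EE(\tau,\Gamma)$ has a right adjoint, given by the component containing the image of $\tau$. So $\KK_{\tau/}$ is contractible by Lemma~\ref{lem:gaps}. If $\tau$ is not a clique, then $\KK'_{\tau/}=\KK_{\tau/}$.

Let $\TT'\subset\TT$ be the full subcategory of non-cliques. By the above and Theorem A, the inclusions $\KK_{\sigma/}\to\TT_{\sigma/}$ and $\KK'_{\sigma/}\to\TT'_{\sigma/}$ are cofinal. Both targets are contractible, because of the natural zigzag
\[
\tau\longrightarrow\tau\sqcup U\longleftarrow\sigma\sqcup U,
\]
where $U$ consists of two isolated vertices placed at the right end.
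\end{proof}

\section{Parity cubes and the Segal conditions}
\label{app:parity}

A subset $G\subseteq[n]$ is \emph{gapped} if it has no two consecutive elements. Its cube is $(S_{[n]\setminus I})_{I\subseteq G}$. Fix $d\geq2$ and one of the words ``lower'' and ``upper''. Call a gapped set \emph{admissible} if it satisfies the corresponding condition in this table:
\[
\begin{array}{ll@{\qquad}ll}
\text{lower, }d=2k-1:&|G|>k,&\text{upper, }d=2k:&n\notin G,\ |G|>k,\\
\text{lower, }d=2k:&|G\setminus\{0\}|>k,&\text{upper, }d=2k+1:&n\notin G,\ |G\setminus\{0\}|>k.
\end{array}
\]

\begin{Fact}[\cite{Wal}, {\cite[Proposition 2.7]{Pog}}; see \cite{HL}]
\label{fact:gapped}
$S$ is lower (upper) $d$-Segal if and only if the cubes of all admissible sets with exactly $k+1$ elements are cartesian.
\end{Fact}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Counting elements shows that the lower (upper) parity class of $[n]$ is admissible exactly when $n>d$.

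Suppose that $S$ satisfies the Segal condition. Let $G$ be admissible with $|G|>k+1$, and let $g=\min G$. Then $G\setminus g$ is admissible both in $[n]$ and in $[n]\setminus g$. By induction on $|G|$ and (C1), all admissible cubes are cartesian. In particular the parity cubes in degrees $>d$ are cartesian.

Conversely, suppose that these parity cubes are cartesian. We show that the cube of every admissible $G\subseteq[n]$ is cartesian. We use induction on $n$ and, for fixed $n$, downward induction on $\sum_{g\in G}(g+1)$. Put $t=n$ in the lower case and $t=n-1$ in the upper case.

Assume first that some $g\in G$ has $g<t$ and $g+2\notin G$. Replace $g$ by $g+1$ to get an admissible set $G'$, whose cube is cartesian by induction. The sets $G\subseteq[n]\setminus(g+1)$ and $G'\subseteq[n]\setminus g$ are admissible too, so their cubes are cartesian. Regard all four cubes as maps of cubes indexed by the subsets of $G\setminus g$. They form a commutative square, which expresses that $g$ and $g+1$ can be deleted in either order. By (C2), the cube of $G\subseteq[n]$ is cartesian.

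If there is no such $g$, then $G=\{t,t-2,\dots,h\}$ for some $h$. If $h\leq1$, this is the parity class, and $n>d$. If $h\geq2$, the sets $G\cup\{h-2\}\subseteq[n]$ and $G\subseteq[n]\setminus(h-2)$ are admissible, and their cubes are cartesian by induction. By (C1), so is the cube of $G\subseteq[n]$.
\end{proof}

\end{appendices}

\end{document}
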